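\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pa}{\partial}
\newcommand{\dH}{\,d\mathcal{H}^{N-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\dive}{div}

\title[Convergence of discrete volume preserving flows]
{A short proof of the exponential convergence of\\ discrete volume preserving mean curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morini, Ponsiglione and Spadaro showed that the time-discrete volume preserving mean curvature flow of a bounded set of finite perimeter converges, smoothly and exponentially fast, to finitely many separated balls of the same radius. We give a short proof in all dimensions. It is based on polarization and on one explicit competitor, and needs no quantitative form of Alexandrov's theorem.
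\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This note concerns the large time limit of a time discretization of the volume preserving mean curvature flow. In this flow the boundary of a set $E_t\subset\R^N$, $N\ge2$, moves with outer normal velocity
\[
V=\overline H_{\pa E_t}-H_{\pa E_t},
\]
where $H_{\pa E_t}$ is the sum of the principal curvatures and $\overline H_{\pa E_t}$ is its average. The volume stays constant while the perimeter decreases, and one expects only equal round droplets to be left in the end.

Smooth solutions need not exist for all times, and inclusions between solutions are not preserved. For general initial data one therefore uses the variational scheme of Almgren, Taylor and Wang \cite{ATW} and Luckhaus and Sturzenhecker \cite{LS}, which was adapted to the volume constraint in \cite{MSS}. For each time step $h>0$ it produces a sequence of sets $E_n$, the discrete flow. Its limits as $h\to0$ are called flat flows.

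Convergence of smooth solutions to a ball is known for uniformly convex data \cite{H} and for data close to a sphere \cite{ES}. For an arbitrary bounded set of finite perimeter, Morini, Ponsiglione and Spadaro \cite{MPS} proved that every discrete flow converges exponentially fast, in every $C^k$ norm, to a union of equal balls at positive distance from each other. Their argument uses the classification of critical sets of the perimeter by Delgadino and Maggi \cite{DM}, and a quantitative Alexandrov theorem derived from the work of Krummel and Maggi \cite{KM}. Quantitative Alexandrov theorems also underlie the later results on periodic and fractional discrete flows \cite{DK,DKK} and on flat flows \cite{JN,JMPS,JMOS,KL}.

Our purpose is to give a simpler proof of the theorem of \cite{MPS} in its full generality, that is, for all dimensions, time steps, initial sets and choices of minimizers. The statement is Theorem~\ref{mainthm}.

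\subsection{Confinement and decay of the perimeter}
The proof in \cite{MPS} has to allow for components that drift to infinity. It obtains uniform regularity by penalizing the constraint, identifies the limits up to separate translations of the components, and rules out the drift only at the end. We reverse this order. A reflection property, which the initial set satisfies trivially, passes from each step to the next by polarization and confines the whole flow to a fixed ball. Inside a fixed ball the volume of a competitor can be corrected by a dilation, and subsequences converge without loss of mass.

The asymptotic analysis then rests on the defining inequality of the scheme,
\[
P(E_{n+1})\le P(G)+\frac1h\int_{G\Delta E_n}\dist(x,\pa E_n)\,dx\qquad\text{whenever }|G|=|E_n|.
\]
Letting $n\to\infty$ with $G$ fixed shows that every cluster point of the flow is stationary, and hence a union of equal balls. Next we choose $G$ by moving each component of $E_n$ a fraction $t$ of the way towards the ball with the same volume and barycenter. The gain in perimeter is linear in $t$, whereas the cost is quadratic. A small fixed $t$ therefore gives
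\[
P(E_{n+1})-P_\infty\le(1-\theta)\big(P(E_n)-P_\infty\big)\qquad\text{for $n$ large},
\]
where $P_\infty=\lim_nP(E_n)$ and $\theta>0$ is explicit. This one comparison replaces the quantitative Alexandrov theorem, the inequalities between dissipations and the estimates on the motion of the barycenters in \cite{MPS}.

\subsection{Comments and open questions}
Several of the ideas come from earlier work. Alexandrov reflection was applied to curvature flows by Chow and Gulliver \cite{CG}, and to volume preserving evolutions in \cite{FK,IKK}. For minimizing movements it was used by E.~Kim and Kwon \cite{EKK} and by Kwon and Liu \cite{KL}. The last paper is the closest to our Proposition~\ref{prop:refl}: for a penalized scheme and $N\le7$ it proves that reflection properties are preserved, and it derives from them the bound \eqref{e:conf}. We only add the observation that an open family of reflections makes the signed distance strictly monotone, so that no regularity and no restriction on $N$ are needed. The expansion of the perimeter in Section~\ref{sec:near} is Fuglede's \cite{F}, and testing an implicit Euler step along a curve on which the energy is convex is a standard device for gradient flows \cite{AGS}. Stationary sets are classified by the argument of Montiel and Ros \cite{MR}, on which \cite{DM} is also based. Here it applies directly, because nearest boundary points are regular, as in Gromov's proof of the L\'evy--Gromov inequality \cite[Appendix~C]{G}.

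Besides basic facts on sets of finite perimeter and spherical harmonics, we use without proof only the classical regularity theory recalled in Theorem~\ref{th:reg} and the Gagliardo--Nirenberg inequality.

The confining ball does not depend on $h$. Moreover $\theta$ is proportional to $h$ for small $h$, so the rate does not degenerate in the time variable $nh$. However, the time at which the decay begins is found by compactness, and we do not know how to bound it uniformly in $h$. For this reason we make no claim about flat flows.

\subsection{Structure of the paper}
Section~\ref{sec:near} constructs the competitor for a nearly spherical set. Section~\ref{sec:incr} treats a single step of the scheme. In Section~\ref{sec:flow} we classify the stationary sets and prove the convergence theorem.

\section{A comparison estimate for nearly spherical sets}\label{sec:near}

We write $B_s(x)$ for open balls, and set $B_s:=B_s(0)$, $S:=\pa B_1$ and $\omega_N:=|B_1|$. The radius of a ball of volume $\mu$ is $r(\mu):=(\mu/\omega_N)^{1/N}$. As in \cite{MPS}, every measurable set $E$ is identified with the set of its points of density one. Thus $x\in\pa E$ if and only if every ball centered at $x$ meets both $E$ and its complement in positive measure. The signed distance and the dissipation are
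\[
d_E(x):=\dist(x,E)-\dist(x,\R^N\setminus E),\qquad \D(F,E):=\int_{F\Delta E}|d_E|\,dx .
\]
The function $d_E$ is $1$-Lipschitz and $|d_E|=\dist(\cdot,\pa E)$.

We parametrize radial graphs in such a way that the volume is affine. For $w\in C^1(S)$ with $|w|<1/N$, let
\[
K_w:=\big\{sx:\ x\in S,\ 0\le s<(1+Nw(x))^{1/N}\big\},\qquad\text{so that}\qquad |K_w|=\omega_N+\int_Sw\dH .
\]
A set $K$ with barycenter $\bary(K)$ is called \emph{$\delta$-nearly spherical} if
\[
K=\bary(K)+\rho K_w,\qquad\text{with }\rho=r(|K|)\text{ and }\|w\|_{C^1}\le\delta .
\]
In this case $w$ has zero mean. Hence the sets
\[
K^t:=\bary(K)+\rho K_{(1-t)w},\qquad t\in[0,1],
\]
which join $K$ to a ball, all have the volume of $K$.

\begin{theorem}\label{th:comp}
There exists $\delta=\delta(N)>0$ such that, if $K$ is $\delta$-nearly spherical, $\rho=r(|K|)$, $h>0$ and $0\le t\le\min\{1,h/(12\rho^2)\}$, then
\begin{equation}\label{e:comp}
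P(K^t)+\frac1h\D(K^t,K)\le P(K)-\frac t{12}\big(P(K)-P(B_\rho)\big).
\end{equation}
\end{theorem}

\begin{proof}
After a translation and a dilation, which replaces $h$ by $h/\rho^2$, we have $K=K_w$ and $\rho=1$. Set $I:=\int_S|\nabla w|^2\dH$. Implicit constants below depend only on $N$.

The barycenter condition reads
\[
0=\frac1{N+1}\int_S(1+Nw)^{\frac{N+1}N}x\dH=\int_S\big(w+O(w^2)\big)x\dH .
\]
So $w$ is orthogonal to the constants, and its projection on the linear functions has $L^2$-norm $O(\delta)\|w\|_2$. All the other spherical harmonics have eigenvalue at least $2N$. For $\delta$ small it follows that
\begin{equation}\label{e:gap}
I\ge2N\big(1-O(\delta^2)\big)\|w\|_2^2\ge2(N-1)\|w\|_2^2 .
\end{equation}

By the area formula, for $s\in[0,1]$,
\[
p(s):=P(K_{sw})=\int_Sf(sw,s|\nabla w|)\dH,\qquad f(a,b):=\sqrt{(1+Na)^{2-\frac2N}+(1+Na)^{-\frac2N}b^2}.
\]
The function $f$ is smooth near the origin, with second order Taylor polynomial $1+(N-1)a-\frac{N-1}2a^2+\frac12b^2$. Therefore $p'(0)=0$ and
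\[
p''(s)=I-(N-1)\|w\|_2^2+O(\delta)\big(I+\|w\|_2^2\big).
\]
By \eqref{e:gap} we have $I/3\le p''\le2I$ if $\delta$ is small, so that $sI/3\le p'(s)\le2sI$. Integrating over $[0,1]$ and over $[1-t,1]$ we get
\begin{equation}\label{e:gain}
P(K)-P(B_1)\le I,\qquad P(K)-P(K^t)\ge\frac t6\,I .
\end{equation}

The ray through $x\in S$ meets $K^t\Delta K$ in a segment with one endpoint on $\pa K$. For $\delta$ small its length is at most $2t|w(x)|$, and its measure with respect to $s^{N-1}ds$ is $t|w(x)|$. Using polar coordinates, \eqref{e:gap} and $t\le h/12$, we find
\[
\frac1h\D(K^t,K)\le\frac{2t^2}h\|w\|_2^2\le\frac{t^2}h\,I\le\frac t{12}\,I .
\]
Together with \eqref{e:gain}, this proves \eqref{e:comp}.
\end{proof}

\section{The incremental problem}\label{sec:incr}

Fix $h,m>0$. Given a bounded set $E$ of finite perimeter with $|E|=m$, one step of the scheme consists in solving
\begin{equation}\label{varprob}
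\min\Big\{P(F)+\frac1h\int_Fd_E\,dx:\ |F|=m\Big\}.
\end{equation}
Since $\int_Fd_E\,dx=\D(F,E)+\int_Ed_E\,dx$, this amounts to minimizing $P(F)+\frac1h\D(F,E)$. In particular every solution satisfies $P(F)\le P(E)$. Solutions exist by the direct method: $d_E$ tends to $+\infty$ at infinity, so minimizing sequences are relatively compact in $L^1(\R^N)$.

Fix also $R>0$, and write
\[
y\prec x\qquad\text{if}\qquad|y-z|<|x-z|\quad\text{for all }z\in\overline B_R .
\]
This is an open condition on the pair $(x,y)$. It means that there is an open half-space $\Pi\supset\overline B_R$ such that $x\notin\overline\Pi$ and $y$ is the mirror image of $x$ across $\pa\Pi$. We say that $E$ has the \emph{reflection property} if
\[
x\in E\ \text{ and }\ y\prec x\quad\Longrightarrow\quad y\in E .
\]
Every subset of $\overline B_R$ has this property, because $y\prec x$ is impossible for $x\in\overline B_R$. On the other hand, $|y|<|x|-2R$ implies $y\prec x$. So a set with the reflection property that contains a point $x$ with $|x|>2R$ also contains $B_{|x|-2R}$. If its volume is $m$, we conclude that
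\begin{equation}\label{e:conf}
E\subset\overline B_{2R+r(m)} .
\end{equation}

\begin{proposition}[Preservation of the reflection property]\label{prop:refl}
If $E$ has the reflection property, then so does every solution $F$ of \eqref{varprob}.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1.} (Strict monotonicity of $d_E$) We claim that $y\prec x$ implies $d_E(y)<d_E(x)$.

Let $\Pi\ni y$ be the corresponding half-space and $\sigma$ the reflection across $\pa\Pi$. If $z\in E$, then either $z\in\overline\Pi$ and $|y-z|\le|x-z|$, or $\sigma z\prec z$, in which case $\sigma z\in E$ and $|y-\sigma z|=|x-z|$. Hence $\dist(y,E)\le\dist(x,E)$. If $z\notin E$, then either $z\notin\Pi$ and $|x-z|\le|y-z|$, or $z\prec\sigma z$, in which case $\sigma z\notin E$ and $|x-\sigma z|=|y-z|$. Hence $\dist(x,\R^N\setminus E)\le\dist(y,\R^N\setminus E)$. This shows that $d_E(y)\le d_E(x)$ whenever $y\prec x$.

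Suppose that equality holds for some such pair. Since the relation is open, $x$ is a local minimum point of $d_E$ and $y$ is a local maximum point. But $|d_E|$, where it is positive, decreases strictly as one moves towards a nearest point of $\pa E$. So the common value is neither positive nor negative, that is, $x,y\in\pa E$. We can then pick $x'\in E$ near $x$ and $y'\notin E$ near $y$ with $y'\prec x'$, a contradiction.

\smallskip
\noindent{\bf Step 2.} (Polarization) Let $\Pi\supset\overline B_R$ be any open half-space, with reflection $\sigma$, and set
\[
A:=\{x\in F\setminus\overline\Pi:\ \sigma x\notin F\},\qquad F^\Pi:=(F\setminus A)\cup\sigma(A).
\]
This is the polarization of $F$, see \cite{BS}. Clearly $|F^\Pi|=|F|$, and moreover $P(F^\Pi)\le P(F)$. Indeed, for $u\in C_c^\infty(\R^N)$, the function $u^\Pi$ equal to $\max\{u,u\circ\sigma\}$ in $\Pi$ and to $\min\{u,u\circ\sigma\}$ elsewhere is Lipschitz and satisfies $\int|\nabla u^\Pi|=\int|\nabla u|$. If $u\to\chi_F$ in $L^1$ with $\int|\nabla u|\to P(F)$, then $u^\Pi\to\chi_{F^\Pi}$ in $L^1$, and lower semicontinuity applies.

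The minimality of $F$ now gives
\[
0\le\int_{F^\Pi}d_E\,dx-\int_Fd_E\,dx=\int_A\big(d_E(\sigma x)-d_E(x)\big)\,dx .
\]
The last integrand is negative by Step~1, so $|A|=0$. Thus, if $F$ has density one at $x\notin\overline\Pi$, it has density one at $\sigma x$. Since $\Pi$ is arbitrary, $F$ has the reflection property.
\end{proof}

For sets lying in a given ball, the volume constraint can be handled by dilations. Recall that a set of finite perimeter $F$ is a \emph{$(\Lambda,r_0)$-minimizer} if $P(F)\le P(G)+\Lambda|F\Delta G|$ whenever $F\Delta G$ is compactly contained in a ball of radius $r_0$. We denote by $\pa^*F$ the reduced boundary and by $\nu_F$ the outer normal.

\begin{proposition}[Almost minimality and first variation]\label{prop:almost}
Let $F$ solve \eqref{varprob}, and assume that $E\cup F\subset B_M$ and $P(E)\le M$. Then:
\begin{itemize}
\item[i)] $F$ is a $(\Lambda,r_0)$-minimizer, with $\Lambda$ and $r_0$ depending only on $N,m,h,M$;
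\item[ii)] for all $X\in C_c^\infty(\R^N;\R^N)$,
\begin{equation}\label{e:EL}
\int_{\pa^*F}\dive_\tau X\dH=\int_{\pa^*F}\Big(\lambda-\frac{d_E}h\Big)X\cdot\nu_F\dH,
\end{equation}
where
\begin{equation}\label{e:lambda}
\lambda:=\frac1{Nm}\Big((N-1)P(F)+\frac1h\int_{\pa^*F}d_E\;x\cdot\nu_F\dH\Big).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
i) Take $r_0:=r(m/2)$, so that it suffices to consider sets $G$ with $|F\Delta G|\le m/2$. We may assume that $P(G)\le P(F)\le M$. We may also assume that $G\subset B_M$, since intersecting $G$ with $B_M$ increases neither $P(G)$ nor $|F\Delta G|$. The number $s:=(m/|G|)^{1/N}$ satisfies $s\le2$ and $|s-1|\le C|F\Delta G|$. Recall that $d_E$ is $1$-Lipschitz, and note that $|d_E|\le3M$ on $B_{2M}$. Comparing $F$ with $sG$ we get
\[
P(F)+\frac1h\int_Fd_E\,dx\le s^{N-1}P(G)+\frac{s^N}h\int_Gd_E(sx)\,dx\le P(G)+\frac1h\int_Gd_E\,dx+C|s-1|,
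\]
with $C=C(N,m,h,M)$. The integrals of $d_E$ over $F$ and $G$ differ by at most $3M|F\Delta G|$, and i) follows.

ii) For $|t|$ small let $F_t:=s(t)(\mathrm{id}+tX)(F)$, with $s(t)>0$ chosen so that $|F_t|=m$. Then $s'(0)=-\frac1{Nm}\int_{\pa^*F}X\cdot\nu_F\dH$, and the initial velocity of this deformation is $Y(x)=X(x)+s'(0)x$. By minimality and the first variation formulas \cite[Chapter~17]{Ma},
\[
\int_{\pa^*F}\Big(\dive_\tau Y+\frac{d_E}h\,Y\cdot\nu_F\Big)\dH=0 .
\]
Since $\dive_\tau x=N-1$, this is \eqref{e:EL}.
\end{proof}

We close the section with the classical regularity results that we need. Items i) and ii) are contained in \cite[Theorems~21.11, 26.5 and~28.6]{Ma}. For iii) see \cite[Theorem~4.2]{AFM} or \cite{CLM}. Item iv) is the interior Schauder theory, see \cite[Theorem~8.32 and Chapter~6]{GT}. From now on $\alpha:=1/4$.

\begin{theorem}[Classical regularity theory]\label{th:reg}
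Let $\Lambda,r_0>0$.
\begin{itemize}
\item[i)] A $(\Lambda,r_0)$-minimizer $F$ is open, and near each point of $\pa^*F$ it is the subgraph of a $C^{1,\alpha}$ function.
\item[ii)] If $F$ is a $(\Lambda,r_0)$-minimizer and $y\in\pa F\setminus\pa^*F$, then for some $s_j\to0^+$ the sets $(F-y)/s_j$ converge in $L^1_{loc}$ to a perimeter minimizing cone $T$, with vertex $0\in\pa T$, which is not a half-space.
\item[iii)] If uniformly bounded $(\Lambda,r_0)$-minimizers $F_j$ converge in $L^1$ to a smooth set $F$, then they converge in $C^{1,\alpha}$. That is, for $j$ large $\pa F_j=\{x+u_j(x)\nu_F(x):x\in\pa F\}$, with $u_j\to0$ in $C^{1,\alpha}(\pa F)$.
\item[iv)] Let $D'\subset\subset D$ be balls in $\R^{N-1}$, let $k\ge1$ and $g\in C^{k-1,\alpha}(\overline D)$, and let $v\in C^{1,\alpha}(\overline D)$ be a weak solution of
\begin{equation}\label{e:pmc}
-\dive\frac{\nabla v}{\sqrt{1+|\nabla v|^2}}=g .
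\end{equation}
Then $\|v\|_{C^{k+1,\alpha}(D')}$ is bounded in terms of $k$, $D$, $D'$, $\|v\|_{C^{1,\alpha}(D)}$ and $\|g\|_{C^{k-1,\alpha}(D)}$.
\end{itemize}
\end{theorem}

\section{The discrete flow}\label{sec:flow}

\subsection{Construction and uniform bounds}
Let $E_0$ be a bounded set of finite perimeter with $|E_0|=m$. A \emph{discrete flow} starting from $E_0$ is any sequence $\{E_n\}_{n\ge0}$ in which $E_{n+1}$ solves \eqref{varprob} with $E=E_n$. In other words, $|E_{n+1}|=m$ and
\begin{equation}\label{e:step}
P(E_{n+1})+\frac1h\D(E_{n+1},E_n)\le P(G)+\frac1h\D(G,E_n)\qquad\text{whenever }|G|=m .
\end{equation}
Choose $R$ with $E_0\subset\overline B_R$. By Proposition~\ref{prop:refl} and induction, each $E_n$ has the reflection property and satisfies \eqref{e:conf}. In particular it is bounded, so the iteration can always be continued. As the perimeters do not increase, there is a constant $M$ such that
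\begin{equation}\label{e:bounds}
E_n\subset B_M\quad\text{and}\quad P(E_n)\le M\qquad\text{for all }n .
\end{equation}
By Proposition~\ref{prop:almost}, the sets $E_n$, $n\ge1$, are $(\Lambda,r_0)$-minimizers with $\Lambda$ and $r_0$ independent of $n$.

\subsection{Stationary sets}
A bounded set $F$ of finite perimeter and volume $m$ is \emph{stationary} if it solves \eqref{varprob} with $E=F$.

\begin{proposition}[Classification of stationary sets]\label{prop:stat}
A stationary set $F$ is a finite union of balls of radius $\rho:=Nm/P(F)$ with pairwise disjoint closures.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:almost} with $E=F$, noting that $d_F=0$ on $\pa F$. By Theorem~\ref{th:reg}-i) and iv), $F$ is open and $\Sigma:=\pa^*F$ is a smooth hypersurface. By \eqref{e:EL} and \eqref{e:lambda}, its principal curvatures with respect to $\nu:=\nu_F$ satisfy
\begin{equation}\label{e:cmc}
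\kappa_1+\dots+\kappa_{N-1}=\frac{N-1}\rho .
\end{equation}

\noindent{\bf Step 1.} (Touching points are regular) We claim that, if $B_t(z)\subset F$ and $y\in\pa B_t(z)\cap\pa F$, then $y\in\Sigma$, and consequently $z=y-t\nu(y)$.

Suppose that $y\notin\Sigma$, and let $T$ be the cone given by Theorem~\ref{th:reg}-ii). It contains the half-space $\{x\cdot e<0\}$, where $e:=y-z$, so $x\cdot e\ge0$ on $\pa T$. The first variation of $T$ along the field $X(x):=(1-|x|^2)_+^2\,e$ vanishes. Since $x$ is tangent to the cone at almost every $x\in\pa^*T$, this means that
\[
0=\int_{\pa^*T}\dive_\tau X\dH=-4\int_{\pa^*T}(1-|x|^2)_+\;x\cdot e\dH .
\]
Hence $\pa T\subset\{x\cdot e=0\}$ and $T$ is a half-space, a contradiction.

\smallskip
\noindent{\bf Step 2.} (The Montiel--Ros argument) For $y\in\Sigma$ let $\ell(y)$ be the largest $t\ge0$ such that $B_t(y-t\nu(y))\subset F$. The function $\ell$ is upper semicontinuous. Comparing curvatures at $y$ gives $\ell\kappa_i\le1$ for all $i$, so $\ell\le\rho$ by \eqref{e:cmc}. Applying Step~1 to the largest ball in $F$ with a given center, we see that
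\begin{equation}\label{e:cover}
F\subset\{y-t\nu(y):\ y\in\Sigma,\ 0<t\le\ell(y)\}.
\end{equation}
The area formula and the arithmetic-geometric mean inequality then yield
\[
m\le\int_\Sigma\int_0^{\ell}\prod_{i=1}^{N-1}(1-t\kappa_i)\,dt\dH\le\int_\Sigma\int_0^{\ell}\Big(1-\frac t\rho\Big)^{N-1}dt\dH\le\frac\rho NP(F)=m .
\]
Thus $\ell=\rho$ almost everywhere on $\Sigma$, and everywhere by semicontinuity. It follows that $\kappa_i\le1/\rho$, and \eqref{e:cmc} forces $\kappa_i=1/\rho$ for all $i$.

\smallskip
\noindent{\bf Step 3.} (Conclusion) The map $c(y):=y-\rho\nu(y)$ has zero differential, so it is locally constant on $\Sigma$. By \eqref{e:cover} and $\ell=\rho$, the set $F$ is the union of the balls $B_\rho(z)$, $z\in c(\Sigma)$. For each such $z$, Step~1 gives
\[
\pa B_\rho(z)\cap\pa F=c^{-1}(z).
\]
The left-hand side is closed. The right-hand side is a nonempty open subset of $\Sigma$, hence a hypersurface, and so it is open in the sphere $\pa B_\rho(z)$. By connectedness, $c^{-1}(z)=\pa B_\rho(z)$. These spheres are therefore pairwise disjoint. Since they have the same radius, the closed balls are disjoint as well, and there are finitely many of them because $|F|=m$.
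\end{proof}

\subsection{Long-time behaviour}
Given a discrete flow, let $P_\infty:=\lim_nP(E_n)=\inf_nP(E_n)$. The following is the main theorem of \cite{MPS}, with an explicit rate.

\begin{theorem}\label{mainthm}
Let $h>0$, let $E_0\subset\R^N$ be a bounded set of finite perimeter with $|E_0|=m>0$, and let $\{E_n\}$ be any discrete flow starting from $E_0$. Then
\[
L:=N^{-N}\omega_N^{-1}m^{1-N}P_\infty^N
\]
is a positive integer, and $E_n$ converges exponentially fast in every $C^k$ norm to a union $E_\infty$ of $L$ balls of volume $m/L$ at positive mutual distances.

More precisely, for $n$ large $\pa E_n=\{x+u_n(x)\nu_{E_\infty}(x):x\in\pa E_\infty\}$, and for every $k\in\N$ there are $C_k$ and $n_k$ such that
\[
\|u_n\|_{C^k(\pa E_\infty)}\le C_k(1-\theta)^{n/4}\quad\text{for }n\ge n_k,\qquad\text{where }\ \theta:=\frac1{12}\min\Big\{1,\frac h{12\,r(m)^2}\Big\}.
\]
\end{theorem}

\begin{remark}
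In the arXiv version of \cite{MPS} the formula for $L$ has $\omega_N$ in place of $\omega_N^{-1}$. This is a misprint, as the case of a single ball shows.
\end{remark}

We first identify the cluster points of the flow.

\begin{lemma}\label{lm:cluster}
Every subsequence of $\{E_n\}$ has a further subsequence converging in $C^{1,\alpha}$ to a union $F$ of $L$ balls of volume $m/L$ with disjoint closures. Moreover, $P(F)=P_\infty$.
\end{lemma}

\begin{proof}
By \eqref{e:bounds} we can extract a subsequence $E_{n_j}$ converging in $L^1$ to a set $F\subset B_M$ with $|F|=m$ and $P(F)\le P_\infty$. A ball centered on $\pa F$ meets both $F$ and its complement in positive measure, so it meets $\pa E_{n_j}$ for $j$ large. Therefore $\limsup_j|d_{E_{n_j}}|\le|d_F|$ pointwise. We also have $|d_{E_{n_j}}|\le|d_F|+2M$. Hence, if $|G|=m$ and $\D(G,F)<\infty$, Fatou's lemma gives
\[
\limsup_j\D(G,E_{n_j})\le\limsup_j\Big(\int_{G\Delta F}|d_{E_{n_j}}|\,dx+2M|F\Delta E_{n_j}|\Big)\le\D(G,F).
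\]
The left-hand side of \eqref{e:step} is at least $P_\infty$, and so
\[
P(F)\le P_\infty\le P(G)+\frac1h\D(G,F)\qquad\text{whenever }|G|=m .
\]
Thus $F$ is stationary, and the choice $G=F$ shows that $P(F)=P_\infty$. By Proposition~\ref{prop:stat}, $F$ consists of balls of radius $\rho=Nm/P_\infty$ with disjoint closures. Their number is $m/(\omega_N\rho^N)=L$. The convergence in $C^{1,\alpha}$ follows from Theorem~\ref{th:reg}-iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
In this proof $C$ denotes constants that may depend on the flow, but not on $n$.

\smallskip
\noindent{\bf Step 1.} (Geometric decay of the perimeter) We claim that
\begin{equation}\label{e:decay}
P(E_{n+1})-P_\infty\le(1-\theta)\big(P(E_n)-P_\infty\big)\qquad\text{for all large }n .
\end{equation}
If the inequality failed for infinitely many $n$, it would fail along a subsequence converging as in Lemma~\ref{lm:cluster}. It is therefore enough to prove it for large $n$ in such a subsequence.

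For these $n$, the set $E_n$ has $L$ components $K_{n,1},\dots,K_{n,L}$, each converging in $C^1$ to one of the limit balls. Their barycenters and volumes converge too. So, with $\rho_{n,i}:=r(|K_{n,i}|)$, the boundary of $(K_{n,i}-\bary(K_{n,i}))/\rho_{n,i}$ is the image of a map $\phi_{n,i}:S\to\R^N$ that tends to the identity in $C^1$. Inverting $\phi_{n,i}/|\phi_{n,i}|$, we see that this boundary is a radial graph whose radial function tends to $1$ in $C^1$. Hence $K_{n,i}$ is eventually $\delta$-nearly spherical, with $\delta$ as in Theorem~\ref{th:comp}.

Since $\rho_{n,i}\le r(m)$, that theorem applies with $t:=12\theta$. The sets $K^t_{n,i}$ lie in arbitrarily small neighborhoods of the limit balls, so for $n$ large they are disjoint and their union $G$ has volume $m$. Moreover $\D(G,E_n)\le\sum_i\D(K^t_{n,i},K_{n,i})$, because $\pa K_{n,i}\subset\pa E_n$. From \eqref{e:step} and \eqref{e:comp} we obtain
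\[
P(E_{n+1})\le P(G)+\frac1h\D(G,E_n)\le(1-\theta)P(E_n)+\theta\sum_{i=1}^LP(B_{\rho_{n,i}}).
\]
The perimeter of a ball is a concave function of its volume, so the last sum is at most $LP(B_{r(m/L)})=P_\infty$. This proves \eqref{e:decay}.

\smallskip
\noindent{\bf Step 2.} (Exponential convergence in $L^1$) Set $q:=(1-\theta)^{1/2}$. By \eqref{e:step} with $G=E_n$ and by \eqref{e:decay},
\[
\D(E_{n+1},E_n)\le h\big(P(E_n)-P_\infty\big)\le Cq^{2n}.
\]
By Lemma~\ref{lm:cluster}, for all large $n$ the boundary $\pa E_n$ consists of $L$ images of $S$ under maps with Lipschitz constant at most $2r(m)$. For $s\in(0,1]$ it can thus be covered by $Cs^{1-N}$ balls of radius $s$, whence $|\{|d_{E_n}|\le s\}|\le Cs$. Choosing $s=q^n$ we find
\[
|E_{n+1}\Delta E_n|\le\big|\{|d_{E_n}|\le s\}\big|+\frac1s\,\D(E_{n+1},E_n)\le Cq^n .
\]
Consequently the whole sequence converges in $L^1$ to a set $E_\infty$, which has the required form by Lemma~\ref{lm:cluster}. By Theorem~\ref{th:reg}-iii) the functions $u_n$ are defined for $n$ large, and
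\begin{equation}\label{e:L1}
\|u_n\|_{C^{1,\alpha}}\to0,\qquad\|u_n\|_{L^1}\le C|E_n\Delta E_\infty|\le Cq^n .
\end{equation}

\smallskip
\noindent{\bf Step 3.} (Exponential convergence in $C^k$) We show by induction that
\begin{equation}\label{e:Ck}
\limsup_{n\to\infty}\|u_n\|_{C^{k,\alpha}}<\infty\qquad\text{for every }k\ge1 .
\end{equation}
The case $k=1$ is contained in \eqref{e:L1}. Assume the bound for some $k$. Each point of $\pa E_\infty$ has a fixed cylindrical neighborhood in which, for $n$ large, $E_n$ is the subgraph of a function $v_n$, and these functions are bounded in $C^{k,\alpha}$. By \eqref{e:EL}, $v_n$ solves \eqref{e:pmc} with right-hand side
\[
g_n(x')=\lambda_n-\frac1h\,d_{E_{n-1}}\big(x',v_n(x')\big).
\]
The numbers $\lambda_n$ are bounded by \eqref{e:lambda} and \eqref{e:bounds}. In view of Theorem~\ref{th:reg}-iv) and the compactness of $\pa E_\infty$, the bound for $k+1$ follows once $g_n$ is bounded in $C^{k-1,\alpha}$ for $n$ large.

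If $k=1$, this holds because signed distances are $1$-Lipschitz. If $k\ge2$, then $u_n\to0$ in $C^k$ by the Arzel\`a--Ascoli theorem. Let $y_n(x):=x+u_n(x)\nu_{E_\infty}(x)$. For a small fixed $\varepsilon>0$, the maps
\[
\Phi_n(x,s):=y_n(x)+s\,\nu_{E_n}(y_n(x)),\qquad(x,s)\in\pa E_\infty\times[-2\varepsilon,2\varepsilon],
\]
converge in $C^{k-1}$ to the embedding $(x,s)\mapsto x+s\nu_{E_\infty}(x)$. So for $n$ large they are embeddings, with inverses bounded in $C^{k-1}$. For $n$ large, every point $z$ of $U:=\{|d_{E_\infty}|<\varepsilon\}$ can be written as $z=\Phi_n(x,d_{E_n}(z))$, where $y_n(x)$ is a point of $\pa E_n$ nearest to $z$. This point is thus unique, and $\nabla d_{E_n}(z)=\nu_{E_n}(y_n(x))$. It follows that the functions $d_{E_n}$ are eventually bounded in $C^k(U)$. Since $\pa E_n\subset U$ for $n$ large, $g_n$ is eventually bounded in $C^k$. This proves \eqref{e:Ck}.

Finally, the Gagliardo--Nirenberg inequality \cite{Ni} on the compact $(N-1)$-dimensional manifold $\pa E_\infty$ states that
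\[
\|u\|_{C^k}\le C\,\|u\|_{L^1}^{1/2}\,\|u\|_{C^{2k+N-1}}^{1/2},
\]
with $C$ depending only on $k$ and $\pa E_\infty$. By \eqref{e:L1} and \eqref{e:Ck} we conclude that $\|u_n\|_{C^k}\le C_kq^{n/2}=C_k(1-\theta)^{n/4}$ for $n$ large.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} E.~Acerbi, N.~Fusco and M.~Morini, \emph{Minimality via second variation for a nonlocal isoperimetric problem}, Comm. Math. Phys. 322 (2013), 515--557.

\bibitem{ATW} F.~Almgren, J.~E.~Taylor and L.~Wang, \emph{Curvature-driven flows: a variational approach}, SIAM J. Control Optim. 31 (1993), 387--438.

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, Birkh\"auser, 2005.

\bibitem{BS} F.~Brock and A.~Yu.~Solynin, \emph{An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. 352 (2000), 1759--1796.

\bibitem{CG} B.~Chow and R.~Gulliver, \emph{Aleksandrov reflection and geometric evolution of hypersurfaces}, Comm. Anal. Geom. 9 (2001), 261--280.

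\bibitem{CLM} M.~Cicalese, G.~P.~Leonardi and F.~Maggi, \emph{Improved convergence theorems for bubble clusters. I. The planar case}, arXiv:1409.6652.

\bibitem{DK} D.~De~Gennaro and Anna Kubin, \emph{Long time behaviour of the discrete volume preserving mean curvature flow in the flat torus}, arXiv:2201.04174.

\bibitem{DKK} D.~De~Gennaro, Andrea Kubin and Anna Kubin, \emph{Asymptotic of the discrete volume-preserving fractional mean curvature flow via a nonlocal quantitative Alexandrov theorem}, arXiv:2204.07450.

\bibitem{DM} M.~G.~Delgadino and F.~Maggi, \emph{Alexandrov's theorem revisited}, Anal. PDE 12 (2019), 1613--1642.

\bibitem{ES} J.~Escher and G.~Simonett, \emph{The volume preserving mean curvature flow near spheres}, Proc. Amer. Math. Soc. 126 (1998), 2789--2796.

\bibitem{FK} W.~M.~Feldman and I.~C.~Kim, \emph{Dynamic stability of equilibrium capillary drops}, Arch. Ration. Mech. Anal. 211 (2014), 819--878.

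\bibitem{F} B.~Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. 314 (1989), 619--638.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{G} M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.

\bibitem{H} G.~Huisken, \emph{The volume preserving mean curvature flow}, J. Reine Angew. Math. 382 (1987), 35--48.

\bibitem{JMOS} V.~Julin, M.~Morini, F.~Oronzio and E.~Spadaro, \emph{A sharp quantitative Alexandrov inequality and applications to volume preserving geometric flows in 3D}, arXiv:2406.17691.

\bibitem{JMPS} V.~Julin, M.~Morini, M.~Ponsiglione and E.~Spadaro, \emph{The asymptotics of the area-preserving mean curvature and the Mullins--Sekerka flow in two dimensions}, arXiv:2112.13936.

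\bibitem{JN} V.~Julin and J.~Niinikoski, \emph{Quantitative Alexandrov theorem and asymptotic behavior of the volume preserving mean curvature flow}, arXiv:2005.13800.

\bibitem{EKK} E.~Kim and D.~Kwon, \emph{Area-preserving anisotropic mean curvature flow in two dimensions}, preprint, 2024.

\bibitem{IKK} I.~Kim and D.~Kwon, \emph{Volume preserving mean curvature flow for star-shaped sets}, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem{KM} B.~Krummel and F.~Maggi, \emph{Isoperimetry with upper mean curvature bounds and sharp stability estimates}, Calc. Var. Partial Differential Equations 56 (2017).

\bibitem{KL} D.~Kwon and H.~Liu, \emph{Symmetry, separation, and stability for the volume-preserving mean curvature flow}, arXiv:2612.25398.

\bibitem{LS} S.~Luckhaus and T.~Sturzenhecker, \emph{Implicit time discretization for the mean curvature flow equation}, Calc. Var. Partial Differential Equations 3 (1995), 253--271.

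\bibitem{Ma} F.~Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{MR} S.~Montiel and A.~Ros, \emph{Compact hypersurfaces: the Alexandrov theorem for higher order mean curvatures}, in Differential geometry, Pitman Monogr. Surveys Pure Appl. Math. 52, Longman, 1991, 279--296.

\bibitem{MPS} M.~Morini, M.~Ponsiglione and E.~Spadaro, \emph{Long time behaviour of discrete volume preserving mean curvature flows}, arXiv:2004.04799.

\bibitem{MSS} L.~Mugnai, C.~Seis and E.~Spadaro, \emph{Global solutions to the volume-preserving mean-curvature flow}, Calc. Var. Partial Differential Equations 55 (2016).

\bibitem{Ni} L.~Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

\end{thebibliography}

\end{document}
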